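\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,array}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\K{{\mathbb K}}
\def\AKS{{\mathcal H}}
\def\cF{{\mathcal F}}
\def\cC{{\mathcal C}}
\def\cE{{\mathcal E}}
\def\cR{{\mathcal R}}
\def\m{{\mathfrak m}}
\def\eps{\varepsilon}
\def\cl#1{\langle #1\rangle}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\rad}{rad}

\title[Cohomology of $0$-Ariki-Koike-Shoji algebras]
{Yang-Baxter resolutions, quivers with relations and cohomology of
$0$-Ariki-Koike-Shoji algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hivert, Novelli and Thibon determined the simple modules of the
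$0$-Ariki-Koike-Shoji algebras and the groups $\Ext^1$ between them. We compute
$\Ext^k$ for every $k$, and give an explicit minimal system of relations for the
Ext-quiver. Both results hold over any field, for colored $0$-Hecke algebras of
all finite Coxeter groups, and the first one extends to the characters in
infinite type. We also prove that in finite type, for arbitrary parameters and in
any characteristic, Ext modules are finitely generated over Hochschild
cohomology. This covers all Iwahori-Hecke algebras of finite Coxeter groups, and
answers a question of Benson on nilCoxeter algebras.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $A$ be a finite-dimensional algebra whose simple modules are
one-dimensional. Its \emph{Yoneda algebra}
\begin{equation}
\bigoplus_{k\ge0}\ \bigoplus_{M,N\text{ simple}}\Ext^k_A(M,N)
\end{equation}
records the simple modules in degree $0$, the quiver in degree $1$, the number of
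relations in degree $2$, and in general the $k$-th terms of the minimal
projective resolutions.

For the $0$-Hecke algebras, degree $0$ is due to Norton \cite{Nor}, and degree
$1$ to Duchamp, Hivert and Thibon \cite{DHT} in type $A$ and to Fayers \cite{Fay}
in general. The $0$-Ariki-Koike-Shoji algebras $\AKS_{n,r}(0)$, which come from
Shoji's presentation \cite{Sho} and reduce to $H_n(0)$ for $r=1$, were studied by
Hivert, Novelli and Thibon \cite{HNT}. They found the simple and projective
modules, the Grothendieck rings and the Ext-quiver, but not the relations. Degree
$1$ is also known for the characters of affine pro-$p$ Iwahori-Hecke algebras
\cite{Abe,Nad}. Presentations of Hecke endomorphism algebras appear in
\cite{DJS}; they use Hasse quivers rather than Ext-quivers.

The only computation in all degrees that we know of in this family is Benson's
\cite{Ben}, for the nilCoxeter algebras, which are local and graded by the
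length. Benson asks whether their Yoneda algebra is finitely generated over
Hochschild cohomology. This is the condition (Fg) on which the theory of support
varieties rests \cite{EHSST}. Linckelmann \cite{Lin} obtained it for Hecke
algebras of classical type in characteristic zero, and the case of $H_n(q)$ in
positive characteristic is recorded as open in \cite[\S4.2]{Erd}.

Here, we work with a class of \emph{colored Hecke algebras} containing
$\AKS_{n,r}(q)$, the Iwahori-Hecke algebras and the nilCoxeter algebras, and we
prove three results. At $q=0$, we express $\Ext^k_A(M,N)$, for all $k$ and all
one-dimensional modules, through the cohomology of explicit simplicial complexes
(Theorem~\ref{ext}). For a finite Coxeter group, this is a positive combinatorial
formula, independent of the field (Corollary~\ref{closed}). We then write down a
minimal presentation by quiver and relations (Theorem~\ref{pres}). Finally, we
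establish (Fg) for every finite Coxeter group, every field and all values of the
parameters (Theorem~\ref{fg}). We obtain generators of the Yoneda algebra at
$q=0$, but we do not determine the relations between them, nor the radical series
of the projective modules.

\bigskip
The plan is as follows. The algebras are defined in Section~2. In Section~3, we
construct a resolution by induced modules, and factor its generators in
Yang-Baxter bases. The freedom in the choice of the spectral parameters is what
makes the associated spectral sequence degenerate (Section~4). Relations are the
subject of Section~5. Section~6, which depends only on Sections~2 and~3, deals
with finite generation. Two tables are given at the end.

\section{Notations and preliminaries}

\subsection{Coxeter groups}

Let $(W,S)$ be a Coxeter system, with $S$ finite and totally ordered, length
function $\ell$ and simple roots $\alpha_s$. Two generators are \emph{adjacent} if
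they do not commute; connected subsets and components refer to this graph. For
$T\subseteq S$, we denote by $\overline T$ the union of $T$ and of its neighbors,
and by $W^T$ the set of minimal representatives of $W/W_T$. We call $T$
\emph{spherical} if $W_T$ is finite. Its longest element is then $w_T$, and we
write $s^*=w_Tsw_T$ for $s\in T$. The set $\Des(w)=\{s\mid ws<w\}$ is always
spherical. If $U=T\sqcup\{s\}$, we put $[U:T]=(-1)^{\#\{t\in T\mid t<s\}}$.

\subsection{Colored Hecke algebras}

Let $\K$ be a field and $X$ a finite $W$-set, whose elements are called
\emph{colors}. Let $B=\bigoplus_{c\in X}\K L_c$, the $L_c$ being orthogonal
idempotents, with $w(L_c)=L_{wc}$. Choose, for each reflection $t$, elements
$E_t\in B$ and $q_t\in\K$ such that
\begin{equation}
w(E_t)=E_{wtw^{-1}},\qquad q_{wtw^{-1}}=q_t,\qquad
E_tL_c=0\ \text{ if } tc\ne c .
\end{equation}
The \emph{colored Hecke algebra} $A$ is generated by $B$ and elements $\pi_s$
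($s\in S$), subject to the braid relations and to
\begin{equation}
\pi_s\,b=s(b)\,\pi_s\quad(b\in B),\qquad \pi_s^2=E_s\pi_s+q_s .
\end{equation}
When $X$ is a point, these are the Iwahori-Hecke algebras with arbitrary
parameters, the nilCoxeter algebra being the case $E_t=q_t=0$.

The elements $\pi_wL_c$ form a basis of $A$, even if $\K$ is only a commutative
ring. Indeed, the usual proof \cite[7.1--7.3]{Hum} applies to the following
operators on $\bigoplus_wBv_w$:
\[
\lambda_s(bv_w)=\begin{cases}s(b)v_{sw}&sw>w,\\ s(b)(E_sv_w+q_sv_{sw})&sw<w,\end{cases}
\qquad
\lambda'_t(bv_w)=\begin{cases}bv_{wt}&wt>w,\\ b(w(E_t)v_w+q_tv_{wt})&wt<w.\end{cases}
\]
They commute because $E_s\,s(b)=E_sb$, and because $w(E_t)=E_s$ and $q_t=q_s$ when
$sw=wt$. Consequently, $B$ and the $\pi_s$ with $s\in T$ generate the colored
Hecke algebra $A_T$ of $W_T$, and $A$ is free over $A_T$ on both sides.

\subsection{Signatures}

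We say that $A$ is a \emph{colored $0$-Hecke algebra} if all the $q_t$ are zero
and all the $E_t$ are idempotent. Let then $R_c$ be the set of reflections $t$
such that $E_tL_c=L_c$. They fix $c$, and $R_{wc}=wR_cw^{-1}$.

A one-dimensional module $M$, of character $\chi_M$, has a color $c$, defined by
$\chi_M(L_c)=1$. If $s\notin R_c$, then $(\pi_sL_c)^2=0$ and $\chi_M(\pi_s)=0$. For
$s\in R_c$, the values $\chi_M(\pi_s)\in\{0,1\}$ can be chosen freely. Thus, $M$ is
determined by $c$ and by its \emph{signature}
\begin{equation}
\eps_M(s)=\begin{cases}
+&\text{if $s\in R_c$ and $\chi_M(\pi_s)=1$,}\\
-&\text{if $s\in R_c$ and $\chi_M(\pi_s)=0$,}\\
0&\text{if $s\notin R_c$.}\end{cases}
\end{equation}
If $W$ is finite, every simple module is one-dimensional, since ordering the basis
$\pi_wL_c$ by decreasing length yields a complete flag of left ideals.

A connected subset of $S$ is \emph{pure} for $M$ if $\eps_M$ is constantly $+$ or
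constantly $-$ on it. A spherical subset is \emph{mixed} if none of its components
is pure. In particular, the empty set is mixed.

\section{Yang-Baxter bases and resolutions}

\subsection{Yang-Baxter elements}

Let $v$ be a real linear form which vanishes on no root. Given a reduced word
$w=s_k\cdots s_1$, put $\gamma_j=s_1\cdots s_{j-1}\alpha_{s_j}$ and
\begin{equation}\label{YB}
Y_w(v)=Y_k\cdots Y_1,\qquad
Y_j=\begin{cases}\pi_{s_j}&\text{if } v(\gamma_j)<0,\\
\pi_{s_j}-E_{s_j}&\text{if } v(\gamma_j)>0.\end{cases}
\end{equation}
For $H_n(0)$, these are, up to sign, the Yang-Baxter bases of \cite{HNT}, a limit
case of those of \cite{LLT}. The same construction underlies alcove walks
\cite{Gor}.

\begin{lemma}\label{yb}
The element $Y_w(v)$ does not depend on the reduced word.
\end{lemma}

\begin{proof}
It suffices to consider one braid move, from $s_m\cdots s_1$ to $t_m\cdots t_1$.
The roots attached to these letters lie in angular order in a plane sector of
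angle less than $\pi$, so that the sign of $v$ changes at most once along them.
The move reverses their order. Replace $\K$ by $\K[z]$ and $q_s$ by $q_s+z$. By
freeness, we may work over $\K(z)$, where $\pi_s-E_s=q_s\pi_s^{-1}$. The scalars
are the same on both sides, and we are left with
\[
\pi_{s_m}^{-1}\cdots\pi_{s_{j+1}}^{-1}\pi_{s_j}\cdots\pi_{s_1}
=\pi_{t_m}\cdots\pi_{t_{m-j+1}}\pi_{t_{m-j}}^{-1}\cdots\pi_{t_1}^{-1},
\]
or with the same identity with opposite exponents. After clearing the inverses,
this is the braid relation.
\end{proof}

By \cite[Section~4]{HNT}, the algebra $\AKS_{n,r}(q)$ has dimension $r^nn!$, and is
generated by the $T_i$ of $H_n(q)$ and by orthogonal idempotents $L_c$ of sum $1$,
indexed by the words $c\in\{1,\dots,r\}^n$. Moreover, $T_iL_c=L_cT_i$ if
$c_i=c_{i+1}$, and
\begin{equation}\label{TL}
(T_i+1-q)L_c=L_{s_ic}T_i,\qquad T_iL_{s_ic}=L_c(T_i+1-q)\qquad\text{if }c_i<c_{i+1}.
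\end{equation}
The next statement is a variant, valid at $q=0$, of the known link with
Yokonuma-Hecke algebras \cite{ERH}.

\begin{proposition}
$\AKS_{n,r}(q)$ is the colored Hecke algebra of $\mathfrak S_n$ with
$X=\{1,\dots,r\}^n$, $q_t=q$ and $E_{(i,j)}=(1-q)\sum_{c_i=c_j}L_c$.
\end{proposition}

\begin{proof}
Set $\pi_iL_c=-T_iL_c$ if $c_i\ge c_{i+1}$, and $\pi_iL_c=-(T_i+1-q)L_c$ otherwise.
By (\ref{TL}), these elements satisfy the commutation and quadratic relations.
Along a reduced word of $w$, their product applied to $L_c$ is $Y_w(v)L_c$. Here
$Y_w(v)$ is computed in $H_n(q)$ with generators $-T_i$, and
$v(e_i)=-c_i+i/(2n)$. Lemma~\ref{yb} gives the braid relations. We obtain a
surjection between algebras of the same dimension.
\end{proof}

At $q=0$, the simple module $S_{[I,c]}$ attached in \cite{HNT} to a cycloribbon has
color $c$. Its sign at $i$ is $0$ if $c_i\ne c_{i+1}$. Otherwise, it is $+$ or $-$
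according to whether $i$ is a descent of $I$ or not.

\subsection{A resolution by induced bimodules}

The following complex is a Hecke version of the cellular chain complex of the
permutohedron, or of the Davis complex. Related resolutions occur in
\cite{DS,OS,Ben}. For $T$ spherical, let
\begin{equation}
\omega_T=\sum_{u,u'\in W_T,\ uu'=w_T}(-1)^{\ell(u')}\pi_u\otimes\pi_{u'}\in A\otimes_BA,
\qquad \cF_T=A\,\omega_TA .
\end{equation}

\begin{lemma}
There is an involutive automorphism $\theta_T$ of $A_T$ such that
\begin{equation}\label{theta}
\theta_T(b)=w_T(b),\qquad\theta_T(\pi_s)=E_{s^*}-\pi_{s^*},\qquad
a\,\omega_T=\omega_T\,\theta_T(a)\quad(a\in A_T).
\end{equation}
If $T\subseteq U$ are spherical, then
\begin{equation}\label{incl}
\omega_U=\sum_{\beta\in W_U\cap W^T}(-1)^{\ell(\beta')}\pi_\beta\,\omega_T\,\pi_{\beta'},
\qquad \beta'=w_T\beta^{-1}w_U,
\end{equation}
where $\beta'$ runs over the minimal representatives of $W_T\backslash W_U$.
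\end{lemma}

\begin{proof}
Clearly $b\,\omega_T=\omega_Tw_T(b)$. For $s\in T$, group the terms of $u$ and $su$.
This writes $\omega_T$ as a signed sum of elements $\pi_sy-y\pi_{s^*}$ with
$E_sy=yE_{s^*}$, and
\[
\pi_s(\pi_sy-y\pi_{s^*})=E_s\pi_sy+q_sy-\pi_sy\pi_{s^*}
=(\pi_sy-y\pi_{s^*})(E_{s^*}-\pi_{s^*}).
\]
As $a\mapsto\omega_Ta$ is injective, (\ref{theta}) defines an endomorphism, whose
square fixes the generators. Formula (\ref{incl}) is obtained by splitting the sum
along the cosets of $W_T$.
\end{proof}

Hence $\cF_U\subseteq\cF_T$. Let $\cC_p=\bigoplus\cF_T$, the sum being over the
spherical subsets of size $p$, and let $\partial$ be the sum of the inclusions
$\cF_U\subseteq\cF_T$ with signs $[U:T]$.

\begin{proposition}\label{resol}
We have $\cF_T\simeq A\otimes_{A_T}{}_{\theta_T}A$, and $\cC$ is a resolution of $A$
by bimodules which are free on each side.
\end{proposition}

\begin{proof}
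Filter $A\otimes_BA$ by the length of the left factor. By (\ref{theta}), the
$\pi_u\omega_T$ with $u\in W^T$ generate $\cF_T$ as a right module. Their leading
terms are the $\pi_w\otimes1$ with $T\subseteq\Des(w)$, so they form a basis, which
proves the first claim. The graded complex is the direct sum, over $w\in W$, of the
augmented chain complexes of the simplices $\Des(w)$, tensored by $A$. All are
acyclic, except the one for $w=1$, which is mapped isomorphically onto $A$ by
multiplication.
\end{proof}

\subsection{The case of a character}

Let $A$ be a colored $0$-Hecke algebra, and $M$ a one-dimensional module of color
$c$. Then $C=\cC\otimes_AM$ is a resolution of $M$. Its terms are the left ideals
\begin{equation}
F_T=Ay_T\simeq A\otimes_{A_T}M^T
\end{equation}
of $A\otimes_BM=AL_c$, where $y_T$ is the image of $\omega_T$, and $M^T$ is the
twist of $M$ by $\theta_T$. This is the one-dimensional $A_T$-module given by
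\begin{equation}
\text{color}(M^T)=w_Tc,\qquad\eps_{M^T}(s)=-\eps_M(s^*)\quad(s\in T).
\end{equation}
For $\AKS_{n,r}(0)$, one reverses the colors along each component of $T$, and
reverses and negates the signs.

Say that $v$ is \emph{adapted} to $M$ if $v(\alpha_s)$ has the sign $\eps_M(s)$
whenever the latter is not zero.

\begin{lemma}\label{factor}
For every adapted $v$, we have $y_T=Y_{w_T}(v)L_c$.
\end{lemma}

\begin{proof}
For $T=\{s\}$, both sides are $(\pi_s-\chi_M(\pi_s))L_c$. By (\ref{incl}) and
Lemma~\ref{yb}, both sides lie in $F_{\{s\}}$ for all $s\in T$. They also lie in
$A_TL_c$, with leading term $\pi_{w_T}L_c$. If their difference were not zero, a
longest term $\pi_wL_c$ in it would satisfy $w\in W_T$, $w\ne w_T$ and
$T\subseteq\Des(w)$, which is impossible.
\end{proof}

\section{Extensions of simple modules}

\subsection{The main formula}

In this section, $A$ is a colored $0$-Hecke algebra, and $M$, $N$ are
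one-dimensional modules, $c$ being the color of $M$. Put
\begin{equation}
D=\{s\in S\mid\eps_N(s)=-\eps_M(s)\ne0\},\qquad D_U=D\setminus\overline U .
\end{equation}
Let $G_U$ be the graph on $D_U$ which joins adjacent generators of opposite signs.
Let $\Delta_U$ be the simplicial complex of the spherical subsets of $D_U$
containing no edge of $G_U$, that is, those whose components are all pure for $M$.
Reduced cohomology is taken over $\K$, with $\widetilde H^{-1}(\{\emptyset\})=\K$.

\begin{theorem}\label{ext}
For every Coxeter system and every $k\ge0$,
\begin{equation}\label{main}
\Ext^k_A(M,N)\simeq\bigoplus_{U}\ \bigoplus_{i+j=k-|U|}
\Ext^i_{A_U}(M^U,N)\otimes\widetilde H^{j-1}(\Delta_U),
\end{equation}
where $U$ runs over the subsets of $S$ which are mixed for $M$.
\end{theorem}

This determines all the groups by induction on $k$. Indeed, $i<k$ if
$U\ne\emptyset$, whereas $A_\emptyset=B$ is semisimple. We need two lemmas.

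\begin{lemma}\label{vanish}
Let $T'=T\sqcup\{s\}$ be spherical. If the component $K$ of $s$ in $T'$ is not pure
for $M$, then any homomorphism $f$ from $F_T$ to a one-dimensional module $N'$
vanishes on $F_{T'}$.
\end{lemma}

\begin{proof}
Choose a reduced word for $w_{T'}$ ending with one for $w_T$. By
Lemma~\ref{factor}, $y_{T'}$ is obtained by multiplying $y_T$ on the left by
factors $Y_j$, one for each positive root $\gamma_j$ of $W_K$ involving $\alpha_s$.
It is enough to find an adapted $v$ for which one factor is killed by $\chi_{N'}$.

Suppose first that $K$ contains a generator of sign $0$. Take a shortest path
$s=t_0,\dots,t_h$ in $K$ to such a generator. The root
$t_0\cdots t_{h-1}\alpha_{t_h}$ is one of the $\gamma_j$. Its reflection is not in
$R_c$, since $t_0,\dots,t_{h-1}$ fix $c$. So $Y_j$ is applied to a color $d$ with
$s_j\notin R_d$, and $Y_jL_d=\pi_{s_j}L_d$ is killed by every character.

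Otherwise, $K$ contains both signs $+$ and $-$. Enumerate $K$ so that each $t_i$,
$i>0$, is adjacent to an earlier one. The root $t_h\cdots t_1\alpha_{t_0}$ has
support $K$, hence is one of the $\gamma_j$, and there are adapted forms taking
either sign on it. We can thus choose $Y_j$ to be $\pi_{s_j}$ or
$\pi_{s_j}-E_{s_j}$. The product of these two elements is zero, so $\chi_{N'}$
kills one of them.
\end{proof}

\begin{lemma}\label{retract}
For $U\subseteq S$, there is an algebra homomorphism $\phi:A\to A_U$ which is the
identity on $A_U$ and sends $\pi_s$ to $\chi_N(\pi_s)E_s$ for $s\notin U$. The
module $N$ is the inflation along $\phi$ of its restriction to $A_U$.
\end{lemma}

\begin{proof}
Everything is immediate, except the braid relation between $s\notin U$ and $t\in U$
when $\chi_N(\pi_s)=1$. If $s$ and $t$ commute, so do $E_s$ and $\pi_t$. Otherwise,
$\pi_tE_s\pi_t=t(E_s)E_t\pi_t=E_sE_t\pi_t$, and $E_sE_t$ commutes with $\pi_t$.
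Hence, every alternating word containing $t$ twice is sent to $E_sE_t\pi_t$. There
remains the word $sts$ when $sts=tst$, which is sent to
$E_s\,t(E_s)\pi_t=E_s\,s(E_t)\pi_t=E_sE_t\pi_t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ext}]
The resolution $C$ gives a spectral sequence
\begin{equation}
\cE_1^{p,i}=\bigoplus_{|T|=p}\Ext^i_A(F_T,N)\ \Longrightarrow\ \Ext_A^{p+i}(M,N),
\end{equation}
where $\Ext^i_A(F_T,N)=\Ext^i_{A_T}(M^T,N)$. Write $T=U\sqcup V$, where $V$ is the
union of the pure components and $U$ is mixed. Put $L=\sum_{d\in W_Uc}L_d$. Every
$s\in V$ belongs to $R_d$ for all $d\in W_Uc$. So $L$ is central in $A_T$, and if
the color of $N$ is not in $W_Uc$, then $U$ contributes neither to $\cE_1$ nor to
(\ref{main}). We discard these $U$.

Let us compute $\cE_1$. Let $P$ be a projective resolution of $M^U$ over $A_UL$.
For $s\in V$, the element $\pi_s$ commutes with $A_UL$. Hence
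$a\otimes x\mapsto a\pi_s\otimes x$ is an endomorphism of the projective resolution
$A\otimes_{A_U}P$ of $F_U$, and it acts on $\Hom_A(A\otimes_{A_U}P,N)$ as the scalar
$\chi_N(\pi_s)$. By Lemma~\ref{factor}, $y_T=Yy_U$. Here $Y$ is the product, along a
reduced word of $w_V$, of the factors $\pi_s$ when $\eps_M(s)=-$ and $\pi_s-1$ when
$\eps_M(s)=+$. Up to sign, $YL$ is idempotent, and $\chi_N(Y)\ne0$ if and only if
$V\subseteq D$. Therefore, $F_T$ is a direct summand of $F_U$, and the restriction
\[
\Ext^i_A(F_U,N)\longrightarrow\Ext^i_A(F_T,N)
\]
is an isomorphism if $V\in\Delta_U$, while its target is zero otherwise. Thus,
$\cE_1$ is the direct sum over $U$ of the tensor products of $\Ext^*_{A_U}(M^U,N)$
by the augmented cochains of $\Delta_U$.

Fix $U$, and let $N_U$ be the inflation of $M^U$ along the map $\phi$ of
Lemma~\ref{retract}. It has the same signs as $N$ at the generators
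$s\notin\overline U$ with $\eps_M(s)\ne0$, so the pair $(M,N_U)$ has the same complex
$\Delta_U$. Let $g:F_U\to N_U$ be the natural surjection. Since inflation is a
section of restriction, every element of
$\Ext^i_A(F_U,N)=\Ext^i_{A_U}(M^U,N)$ is of the form $\xi\circ g$, with
$\xi\in\Ext^i_A(N_U,N)$. For a cochain $\gamma$ on the faces of size $j$ of
$\Delta_U$, let
\begin{equation}
f_\gamma=\sum_V\pm\gamma(V)\,g|_{F_{U\sqcup V}}\in\Hom_A(C_{|U|+j},N_U),
\end{equation}
the sign being that of the shuffle of $U$ and $V$. The summand of $\cE_1$ indexed
by $U$ is spanned by the $\xi\circ f_\gamma$.

Add a generator $s$ to $U\sqcup V$. Either its component is pure, and $U$ is
unchanged, or it is not, and Lemma~\ref{vanish} applies. It follows that
$f_\gamma\circ\partial=\pm f_{d\gamma}$, so that
$d_1(\xi\circ f_\gamma)=\pm\,\xi\circ f_{d\gamma}$. Hence, $\cE_2$ is the right-hand
side of (\ref{main}), and it is spanned by the $\xi\circ f_\gamma$ with $\gamma$ a
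cocycle. Such an $f_\gamma$ lies in the row $i=0$ of the spectral sequence of
$(M,N_U)$, on which all further differentials vanish. The Yoneda product by $\xi$
is a morphism of spectral sequences, so $\xi\circ f_\gamma$ is a permanent cycle.
Therefore $\cE_2=\cE_\infty$.
\end{proof}

The proof shows that $\Ext_A^k(M,N)$ is spanned by products $\xi\circ f_\gamma$,
where $f_\gamma$ has positive degree if $k>0$. By induction on $k$, we obtain:

\begin{corollary}
The algebra $\bigoplus_{M,N}\Ext^*_A(M,N)$, summed over the one-dimensional modules,
is generated by the classes $f_\gamma$, whose degree is at most $|S|$. \qed
\end{corollary}

\subsection{Finite Coxeter groups}

If $W$ is finite, $G_U$ is a forest and $\Delta_U$ is its independence complex. For
a forest $G$ with independence complex $\Delta$, let
$h(G)=\sum_j\dim\widetilde H^{j-1}(\Delta)\,z^j$. The following rule is classical
(see \cite{EH}):
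\begin{itemize}
\item $h(\emptyset)=1$, and $h(G)=0$ if $G$ has an isolated vertex;
\item if $t$ is the neighbor of a leaf, $h(G)=z\,h(G')$, where $G'$ is obtained by
deleting $t$ and its neighbors.
\end{itemize}
Indeed, in the second case, the faces avoiding $t$ form a cone. In type $A$, $h(G)$
is thus a product over the components of $G$. A path with $m$ vertices contributes
$0$ if $m\equiv1\pmod3$, and $z^{\lceil m/3\rceil}$ otherwise. Iterating
(\ref{main}), we get:

\begin{corollary}\label{closed}
Let $W$ be finite. For all simple modules $M$ and $N$,
\begin{equation}\label{chains}
\sum_{k\ge0}\dim\Ext^k_A(M,N)\,z^k=\sum z^{|U_1|+\dots+|U_l|}\,h(G_0)\cdots h(G_l).
\end{equation}
The sum runs over the chains $S=U_0\supseteq U_1\supseteq\dots\supseteq U_l$, with
$l\ge0$ and $U_1,\dots,U_l$ nonempty, such that, setting $M_0=M$ and
$M_i=(M_{i-1})^{U_i}$, each $U_i$ $(i\ge1)$ is mixed for $M_{i-1}$, and $M_l$ has the
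color of $N$. Here $G_i$ is the graph of the pair $(M_i,N)$ on
$U_i\setminus\overline{U_{i+1}}$, with $U_{l+1}=\emptyset$. \qed
\end{corollary}

For example, for the nilCoxeter algebra, all the chains occur with empty graphs,
and we recover Benson's series $(1-z)^{-|S|}$. The coefficient of $z$ gives the
quivers of \cite{Fay,HNT}.

Recall that the \emph{complexity} of a module is the least $e\ge0$ such that the
$k$-th term of its minimal projective resolution has dimension $O(k^{e-1})$.

\begin{corollary}
Let $W$ be finite and irreducible. A simple module $M$ has complexity $|S|$ if its
signature contains a zero. Otherwise, it has complexity $|S|-1$ if both signs occur,
and it is projective if only one does. In particular, the nonprojective simple
$\AKS_{n,r}(0)$-modules have complexity $n-2$ if they are monochromatic, and $n-1$ if
not.
\end{corollary}

\begin{proof}
If $S$ is pure, $\Delta_\emptyset$ is a simplex and the higher Ext groups vanish. In
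general, a chain is determined by the function $s\mapsto\#\{i\ge1\mid s\in U_i\}$. For
a term of degree $k$, its total is between $k-|S|$ and $k$. There are $O(k^{|S|-1})$
such functions. If the signature has no zero, $R_c$ contains all the reflections, so
$U_l$ has no isolated vertex. The function then agrees on two adjacent generators,
which leaves $O(k^{|S|-2})$ possibilities.

Conversely, choose connected sets $K_{j_0}\subset\dots\subset K_{|S|}$, not pure,
with $|K_j|=j$. We can take $j_0=1$ in the first case, and $j_0=2$ in the second. A
chain which repeats each $K_j$ an even number of times occurs in (\ref{chains}) for
$N=M$, with empty graphs. So this series dominates $\prod_{j\ge j_0}(1-z^{2j})^{-1}$
coefficientwise.
\end{proof}

\section{Quivers with relations}

In this section, $A$ is a colored $0$-Hecke algebra and $W$ is finite. Given simple
modules $M$, $N$ of colors $c$, $d$, we write $D_s$ for $D_{\{s\}}$. We denote by
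$D^\pm$ and $D_s^\pm$ the parts of $D$ and $D_s$ on which $\eps_M=\pm$.

\subsection{A first presentation}

Let $\widetilde Q$ be the quiver whose vertices are the simple modules, with the
following arrows from $M$ to $N$:
\begin{itemize}
\item an arrow $\delta_{NM}$ if $d=c$ and both $D^+$ and $D^-$ are nonempty;
\item an arrow $x^s_{NM}$ for each $s$ such that $\eps_M(s)=0$, $d=sc$ and
$D_s^+=\emptyset$.
\end{itemize}
Let $\Lambda$ be its completed path algebra, paths being composed from right to
left. Let $\m$ be the arrow ideal and $e_M$ the vertex idempotents. We identify
$L_c$ with the sum of the $e_M$ of color $c$. Let $p_s$ (resp.\ $n_s$) be the sum of
the $e_M$ with $\eps_M(s)=+$ (resp.\ $-$), and put
\begin{equation}\label{Pi}
\delta=1+\sum\delta_{NM},\qquad
\Pi_s=p_s-p_s\delta n_s\,(n_s\delta n_s)^{-1}+\sum x^s_{NM},
\end{equation}
the inverse being taken in $n_s\Lambda n_s$. The middle term, with its sign, is the
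sum of all the paths of $\delta$-arrows whose sign at $s$ is $+$ at the last vertex
and $-$ at the others, a path of length $k\ge1$ having coefficient $(-1)^k$. We have
\begin{equation}\label{props}
\Pi_sL_c=L_{sc}\Pi_s,\qquad\Pi_sp_s=p_s,\qquad n_s\Pi_s=0,\qquad\Pi_s\delta n_s=0 .
\end{equation}
Let $\rho_s=\Pi_s^2-E_s\Pi_s$, so that $E_s\rho_s=\rho_sE_s=0$. Let
$\rho_{st}=\Pi_s\Pi_t\cdots-\Pi_t\Pi_s\cdots$ be the difference of the two sides of
the braid relation. Denote by $\cR$ the closed ideal generated by these elements.

\begin{proposition}\label{first}
The map $\varphi:\pi_s\mapsto\Pi_s$, $L_c\mapsto L_c$ is an isomorphism
$A\simeq\Lambda/\cR$.
\end{proposition}

\begin{proof}
To prove that $\varphi$ is onto, it is enough to show that the subalgebra $\Lambda_0$
generated by the $\Pi_s$ and the $L_c$ is dense, as $A$ is finite-dimensional. Since
$\Lambda_0$ separates the simple modules, this amounts to saying that no nonsplit
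extension of $M$ by $N$ splits over $\Lambda_0$. Such an extension assigns scalars,
not all zero, to the arrows from $M$ to $N$. The off-diagonal entry of $\Pi_s$ is
$x^s_{NM}$ if $\eps_M(s)=0$, is $-\delta_{NM}$ if $s\in D^-$, and is $0$ otherwise
(absent arrows count as zero). If the extension splits over $\Lambda_0$, the
off-diagonal entry of every $a\in\Lambda_0$ is $\lambda(\chi_N(a)-\chi_M(a))$, for
some scalar $\lambda$. If $d\ne c$, taking $a=L_c$ gives $\lambda=0$. If $d=c$, taking
$a=\Pi_s$ with $\eps_M(s)=0$ gives $x^s_{NM}=0$. If moreover $\delta_{NM}$ exists,
taking $s\in D^+$ gives $\lambda=0$. In every case all the scalars vanish, a
contradiction.

We now construct a left inverse of $\varphi$. Fix $c$, and let $Z=S\cap R_c$. The
$\pi_wL_c$ with $w\in W_Z$ span a copy $H$ of the $0$-Hecke algebra of $W_Z$. The
simple modules $M$ of color $c$ correspond to the subsets $I_M=\eps_M^{-1}(+)$ of
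$Z$. Put $\bar\pi_s=1-\pi_s$ in $H$. By Norton's theorem \cite{Nor},
\[
H=\bigoplus_{I\subseteq Z}\pi_{w_I}\bar\pi_{w_{Z\setminus I}}H
=\bigoplus_{I\subseteq Z}\bar\pi_{w_{Z\setminus I}}\pi_{w_I}H,
\]
where the summands indexed by $I$ are projective covers of the character indexed by
$I$. Let $(e_M)$ and $(e'_M)$ be the corresponding systems of orthogonal
idempotents, and $\delta=\sum e'_Me_M\in1+\rad H$. Define $p_s$ and $n_s$ from the
$e_M$. Then
\begin{equation}\label{split}
\pi_sH=p_sH,\qquad\bar\pi_sH=\delta n_sH\qquad(s\in Z),
\end{equation}
because in each case the right-hand side is a direct summand of the left-hand side
with the same top.

Write $\rad H=\mathfrak u\oplus\mathfrak l\oplus\mathfrak o$, grouping the spaces
$e_N(\rad H)e_M$ according to whether $I_N\supsetneq I_M$, $I_N\subseteq I_M$, or
neither. Both $1+\mathfrak u$ and $1+\mathfrak l$ are groups. Gaussian elimination,
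one power of the radical at a time, provides $g\in1+\mathfrak u$ and
$g'\in1+\mathfrak l$ such that $g^{-1}\delta g'\in1+\mathfrak o$. Replace $e_M$ by
$ge_Mg^{-1}$ and $\delta$ by $\delta g'g^{-1}$. Then (\ref{split}) still holds, and now
$\delta\in1+\mathfrak o$.

Doing this for all the colors, we define $\psi:\Lambda\to A$ by $e_M\mapsto e_M$,
$\delta_{NM}\mapsto e_N\delta e_M$ and $x^s_{NM}\mapsto e_N\pi_se_M$. For $s\in R_c$,
we have $\psi(\Pi_s)L_c=\pi_sL_c$, since by (\ref{props}) and (\ref{split}) both act on
$H$ as the projection on $p_sH$ along $\delta n_sH$. The same equality holds for
$s\notin R_c$, because the omitted components vanish: if $t\in D_s^+$, then
$e_N\pi_se_M=e_N\pi_s\pi_te_M=e_N\pi_t\pi_se_M=0$. So $\psi$ kills $\cR$, and
$\psi\varphi$ is the identity.
\end{proof}

\subsection{Minimal relations}

Call a \emph{commuting pair} of $(M,N)$ a pair $(s,t)\in D^+\times D^-$ with $st=ts$.
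Divide these pairs into classes for the equivalence generated by having a common
element.

\begin{theorem}\label{pres}
The closed ideal $\cR$ is generated by the following elements, for all simple $M$ and
$N$:
\begin{itemize}
\item[(R1)] $e_N\rho_se_M$, where $\eps_M(s)=0$, $d=c$ and $D_s=\emptyset$;
\item[(R2)] $e_N\rho_{st}e_M$, where $T=\{s,t\}$ is mixed for $M$, $N\simeq M^T$ over
$A_T$, and $D_T=\emptyset$;
\item[(R3)] $e_N\rho_{st}e_M$ for one $t\in D_s^-$, whenever $\eps_M(s)=0$, $d=sc$,
$D_s^-\ne\emptyset$, and every element of $D_s^+$ is adjacent to every element of
$D_s^-$;
\item[(R4)] $e_N\rho_{st}e_M$ for one commuting pair $(s,t)$ in each class, when $d=c$.
\end{itemize}
The relations {\rm(R3)} with $D_s^+=\emptyset$, and one relation {\rm(R4)} for each
$(M,N)$ having some, express the corresponding arrows $x^s_{NM}$ and $\delta_{NM}$ as
series in the other arrows. These other arrows form the Ext-quiver of $A$. After
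substitution, the remaining relations are a minimal system of relations for $A$.
\end{theorem}

\begin{proof}
Fix $M$ and $N$. For $y\in\cR$, let $\cl y$ be the class of $e_Nye_M$ modulo
$\m\cR+\cR\m$, so that $\cl{aya'}=\chi_N(a)\cl y\chi_M(a')$. For the first assertion,
we have to show that the listed elements span the $\cl{\rho_s}$ and the
$\cl{\rho_{st}}$. Put $\mu_s=\chi_M(\Pi_s)$ and $\nu_s=\chi_N(\Pi_s)$.

Let $T=\{s,t\}$, and write $\rho_{st}=\Pi_s\Theta-\Theta\Pi_{s^*}$, where
$\Theta=\Pi_t\Pi_s\cdots$. Since $E_s\Theta=\Theta E_{s^*}$,
\begin{equation}\label{syz1}
(\Pi_s-E_s)\rho_{st}+\rho_{st}\Pi_{s^*}=\rho_s\Theta-\Theta\rho_{s^*}.
\end{equation}
Clearly, $\cl{\rho_{st}}=0$ unless $d=w_Tc$. If $d=w_Tc$ and
$\eps_N(s)=\eps_M(s^*)\ne0$, then (\ref{syz1}) gives $\pm\cl{\rho_{st}}=0$. Hence,
$\cl{\rho_{st}}=0$ unless $N\simeq M^T$ over $A_T$. Likewise, $\cl{\rho_s}=0$ unless
$\eps_M(s)=0$ and $d=c$. In that case, if $t\in D_s$, (\ref{syz1}) gives
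$(\mu_t-\nu_t)\cl{\rho_s}=0$. So the $\cl{\rho_s}$ are accounted for by (R1).

Next, (\ref{props}) gives $\rho_{st}e_M=0$ if $s,t\in D^+$, and $\rho_{st}\delta e_M=0$
if $s,t\in D^-$. In both cases, $\cl{\rho_{st}}=0$.

Now let $u\notin\overline T$. The commutator with $\Pi_u$ is a derivation, which sends
$\Pi_s$ to $\rho_{us}$ and $\Pi_t$ to $\rho_{ut}$. Apply it to $\rho_{st}$. We find that
$(\nu_u-\mu_u)\cl{\rho_{st}}$ is a signed sum, over the letters of the two words, of
$\cl{\rho_{us}}$ or $\cl{\rho_{ut}}$, multiplied by $\chi_N$ of the letters on the left
and by $\chi_M$ of the letters on the right. This has three consequences:
\begin{itemize}
\item[(a)] if $u\in D$, then $\cl{\rho_{st}}$ is a combination of $\cl{\rho_{us}}$ and
$\cl{\rho_{ut}}$;
\item[(b)] if $s,t\in D^+$ or $s,t\in D^-$, then $\cl{\rho_{us}}=\cl{\rho_{ut}}$;
\item[(c)] if $\eps_M(u)=0$, $d=uc$ and $(s,t)$ is a commuting pair, then
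$\cl{\rho_{us}}=-\cl{\rho_{ut}}$.
\end{itemize}

By (a), a mixed pair which is not in (R2) reduces to pairs which are not mixed. Among
those, two kinds remain. The first consists of the commuting pairs, with $d=c$, and (b)
reduces them to (R4). The second consists of the $\rho_{us}$ with $\eps_M(u)=0$, $d=uc$
and $s\in D_u$. If $s\in D_u^+$, then $e_N\rho_{us}e_M=e_N\Pi_ue_M=0$ by (\ref{props}),
since there is no arrow $x^u_{NM}$. The $\cl{\rho_{ut}}$ with $t\in D_u^-$ are all equal
by (b), and by (c) they vanish if some such $t$ commutes with an element of $D_u^+$.
This leaves (R3).

The linear term of (R4) is $\delta_{NM}$, and that of (R3) is $-x^s_{NM}$ when
$D_s^+=\emptyset$. So these arrows can be eliminated by successive substitutions. There
remain the $\delta_{NM}$ without commuting pair, and the $x^s_{NM}$ with
$D_s=\emptyset$. By Theorem~\ref{ext}, their number is $\dim\Ext^1_A(M,N)$, so they form
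the Ext-quiver.

A minimal system contains $\dim\Ext^2_A(M,N)$ relations from $M$ to $N$ \cite{Bon}. It
thus suffices to compare with (\ref{main}) for $k=2$. The sets $U$ of size $2$
correspond to (R2). For $U=\{s\}$, where $\eps_M(s)=0$, the space $\Ext^i_{A_U}(M^U,N)$
is a line if $d=s^{i+1}c$, and is zero otherwise. The term $i=1$ corresponds to (R1).
The term $i=0$ requires $\Delta_U$ to be disconnected, and corresponds to (R3) with
$D_s^+\ne\emptyset$. Finally, $U=\emptyset$ contributes
$\widetilde H^1(\Delta_\emptyset)$ when $d=c$. This is zero if there is no commuting
pair. Otherwise, $\Delta_\emptyset$ is connected. Its first homology relative to the two
simplices $D^+$ and $D^-$ has one basis element for each class, since the relative edges
are the commuting pairs, and each relative triangle identifies two pairs with a common
element. By the long exact sequence, $\dim\widetilde H^1(\Delta_\emptyset)$ is the number
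of classes minus one, which is the number of remaining relations (R4).
\end{proof}

For example, $H_3(0)$ has two arrows, $a$ from $(+,-)$ to $(-,+)$ and $b$ in the
opposite direction. On this block, $\Pi_1=e_{+-}-b$ and $\Pi_2=e_{-+}-a$, and (R2) reads
$ba=ab=0$.

For $H_n(0)$ with $n\ge4$, there are $2^n(n-3)$ relations (R2). A relation (R4) remains
when $h(G_\emptyset)=z^2$. This happens when $G_\emptyset$ is a path with $m=5$ or $6$
vertices, which gives $(n-m)2^{n-m}$ pairs $(M,N)$ for $n\ge m$. It also happens when
$G_\emptyset$ consists of two paths with $m_1,m_2\in\{2,3\}$ vertices, which gives
$j^22^j$ pairs for $j=n-m_1-m_2\ge0$. Summing, we find that a minimal presentation of
$H_n(0)$ has
\begin{equation}
2^{n-6}(9n^2-17n-8)
\end{equation}
relations for $n\ge5$. For $n=3,4,5,6,7$, the numbers are $2$, $16$, $66$, $214$, $628$.

\section{Finite generation}

In this section, $W$ is finite and the parameters $E_t$, $q_t$ are arbitrary. The
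argument is modelled on Venkov's proof for finite groups \cite{Ven}. The role of the
Chern classes is played by Hochschild classes which we have to construct.

\subsection{Hochschild classes}

By Proposition~\ref{resol}, $\cC\otimes_A\cC$ is a bimodule resolution of $A$. A bimodule
map $f:(\cC\otimes_A\cC)_{2k}\to A$ such that $f\partial=0$ is therefore a morphism
$A\to A[2k]$ in the derived category of bimodules, that is, an element of $\HH^{2k}(A)$.
On the summand $\cF_T\otimes_A\cF_{T'}$, a bimodule map is given by
$\omega_Ta\otimes\omega_{T'}\mapsto f_{T,T'}(a)$, where $f_{T,T'}:A\to A$ is any linear
map satisfying
\begin{equation}\label{bimod}
f_{T,T'}\bigl(\theta_T(y)\,a\,\theta_{T'}(y')\bigr)=y\,f_{T,T'}(a)\,y'
\qquad(y\in A_T,\ y'\in A_{T'}).
\end{equation}

Write $x:T'\to T$ if $x\in W$ maps the simple roots of $T'$ onto those of $T$, and let
$\sigma(x)$ be the sign of this bijection of ordered sets. Such an $x$ is the minimal
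element of $W_Tx=xW_{T'}$. Moving $\pi_x$ from left to right induces an isomorphism
$A_{T'}\to A_T$, which intertwines $\theta_{T'}$ and $\theta_T$. Now, $A$ is the direct
sum of the bimodules $A_T\pi_xA_{T'}$, where $x$ runs over the minimal representatives of
the double cosets. For $|T|=|T'|=k$, we can thus satisfy (\ref{bimod}) by setting
\begin{equation}\label{kappa}
f_{T,T'}(\pi_xa)=\sigma(x)\,\pi_x\,\theta_{T'}(a)\qquad(x:T'\to T,\ a\in A_{T'}),
\end{equation}
and $f_{T,T'}=0$ on the other double cosets. Let $f$ be zero in the bidegrees other than
$(k,k)$.

\begin{proposition}
We have $f\partial=0$, so that $f$ defines a class $\kappa_k\in\HH^{2k}(A)$.
\end{proposition}

\begin{proof}
Let $|U|=k+1$ and $|T'|=k$. The bimodule $\cF_U\otimes_A\cF_{T'}$ is generated by the
$\omega_U\pi_x\otimes\omega_{T'}$ with $x$ minimal in $W_UxW_{T'}$. By (\ref{incl}), the
value of $f\partial$ on such an element is
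\begin{equation}\label{value}
\sum_{T\subset U,\ |T|=k}[U:T]\sum_\beta(-1)^{\ell(\beta')}\pi_\beta\,f_{T,T'}(\pi_{\beta'x}).
\end{equation}
Since $\beta'x$ is minimal in $W_T\beta'x$, a term is nonzero only if $\beta'x:T'\to T$.
In that case, $x$ sends the simple roots of $T'$ to positive roots of $W_U$. These are
simple, because $x^{-1}$ keeps the simple roots of $U$ positive. So $x:T'\to T_1$ for some
$T_1\subset U$, and $\beta':T_1\to T$. If there is no such $T_1$, the sum is zero.

Assume that $T_1$ exists. An element $\beta':T_1\to T$ of $W_U$ induces an isomorphism
between the quotients of the root space of $U$ by those of $T_1$ and $T$. These quotients
are lines, so $\beta'$ inverts either none or all of the positive roots of $W_U$ outside
$W_{T_1}$. Hence $\beta'=1$, or $\beta'=g:=w_Uw_{T_1}$, which maps $T_1$ to
$T_2=w_UT_1w_U$. As $g$ reverses the orientation of the lines, its determinant is
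\begin{equation}\label{det}
(-1)^{\ell(g)}=-\sigma(g)\,[U:T_1]\,[U:T_2].
\end{equation}
The only terms of (\ref{value}) are $(T,\beta,\beta')=(T_1,g,1)$ and $(T_2,1,g)$. Their sum
\[
\bigl([U:T_1]+(-1)^{\ell(g)}\sigma(g)[U:T_2]\bigr)\,\sigma(x)\,\pi_g\pi_x
\]
is zero by (\ref{det}).

On $\omega_T\pi_x\otimes\omega_U$, the mirror argument shows that the value is zero unless
$x:T_1\to T$ for some $T_1\subset U$. The only terms are then
$(T',\beta,\beta')=(T_1,1,g^{-1})$ and $(T_2,g^{-1},1)$. Up to the sign $(-1)^k$, their sum
is
\[
\bigl((-1)^{\ell(g)}[U:T_1]+\sigma(g)[U:T_2]\bigr)\,\sigma(x)\,\pi_x\pi_{g^{-1}}=0.
\]
No other summand of degree $2k+1$ has a boundary in bidegree $(k,k)$.
\end{proof}

\subsection{The finiteness theorem}

\begin{theorem}\label{fg}
Let $A$ be a colored Hecke algebra of a finite Coxeter group. For all finite-dimensional
modules $M$ and $N$, $\Ext^*_A(M,N)$ is a finitely generated module over
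$\K[\kappa_1,\dots,\kappa_{|S|}]$.
\end{theorem}

\begin{proof}
We use induction on $|S|$. For $S=\emptyset$, the algebra is semisimple.

Suppose first that $M=A\otimes_{A_T}M'$, with $T\ne S$ and $M'$ finite-dimensional. Let
$\cC'$ be the resolution attached to $A_T$. The natural map
$A\otimes_{A_T}\cC'\otimes_{A_T}\cC'\to\cC\otimes_A\cC$ is a morphism of resolutions of $A$
by $(A,A_T)$-bimodules, and it is compatible with (\ref{kappa}). So the isomorphism
$\Ext^*_A(M,N)\simeq\Ext^*_{A_T}(M',N)$ carries the action of $\kappa_k$ to that of the
corresponding class of $A_T$, which is zero if $k>|T|$. The claim for $M$ follows by
induction.

Let now $M$ be arbitrary, and $\kappa=\kappa_{|S|}$. The map (\ref{kappa}) is an
isomorphism from the top term $\cF_S\otimes_A\cF_S$ onto $A$. We thus have a distinguished
triangle
\begin{equation}
K\longrightarrow M\stackrel{\kappa}{\longrightarrow}M[2|S|]\longrightarrow K[1],
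\end{equation}
where $K$ is the complex $\cC\otimes_A\cC\otimes_AM$ without its top term. Every summand
$\cF_T\otimes_A\cF_{T'}\otimes_AM$ of $K$ is induced from a finite-dimensional module over
a proper parabolic subalgebra. This is clear if $T\ne S$. If $T=S$, the summand is the
twist by $\theta_S$ of a module induced from $A_{T'}$, and
$\theta_S(A_{T'})=A_{w_ST'w_S}$.

Long exact sequences of Ext groups are linear over the even Hochschild cohomology, so
$\Ext^*_A(K,N)$ is a Noetherian $\K[\kappa_1,\dots,\kappa_{|S|}]$-module. By the triangle,
the cokernel of $\kappa$ on $\Ext^*_A(M,N)$ embeds in it, and is finitely generated. Since
$\kappa$ has positive degree, $\Ext^*_A(M,N)$ is finitely generated as well.
\end{proof}

\begin{corollary}
The algebra $\HH^*(A)$ is Noetherian, and $\Ext^*_A(A/\rad A,A/\rad A)$ is a finitely
generated module over it. In other words, $A$ satisfies {\rm(Fg)}. This applies to
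$\AKS_{n,r}(q)$ for all $q$ and, over any field, to the nilCoxeter algebras and the
Iwahori-Hecke algebras of finite Coxeter groups with arbitrary parameters.
\end{corollary}

\begin{proof}
It remains to see that $\HH^*(A)$ is finitely generated over
$\K[\kappa_1,\dots,\kappa_{|S|}]$. For this, we may assume $\K$ algebraically closed. The
composition factors of the bimodule $A$ are then of the form $\Hom_\K(M,N)$, whose
Hochschild cohomology is $\Ext^*_A(M,N)$.
\end{proof}

\section{Tables}

Both tables are computed from Corollary~\ref{closed}. The entry in row $M$ and column $N$
is the numerator of $\sum_k\dim\Ext^k(M,N)z^k$. As a check, the two matrices of series are
the inverses of the corresponding $q$-Cartan matrices of \cite[Section~8]{HNT} at $q=-z$.

The first table is the nonsemisimple block of $H_4(0)$. Modules are labelled by their
signatures, and the denominator is $(1-z^2)(1-z^6)$.
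{\small
\[
\begin{array}{c|cccccc}
 &{+}{-}{-}&{-}{-}{+}&{-}{+}{-}&{+}{-}{+}&{+}{+}{-}&{-}{+}{+}\\ \hline
{+}{-}{-}&1&z^6&z+z^5&z^2+z^4&z^3&z^3\\
{-}{-}{+}&z^6&1&z+z^5&z^2+z^4&z^3&z^3\\
{-}{+}{-}&z+z^5&z+z^5&1+z^2+z^4+z^6&z+2z^3+z^5&z^2+z^4&z^2+z^4\\
{+}{-}{+}&z^2+z^4&z^2+z^4&z+2z^3+z^5&1+z^2+z^4+z^6&z+z^5&z+z^5\\
{+}{+}{-}&z^3&z^3&z^2+z^4&z+z^5&1&z^6\\
{-}{+}{+}&z^3&z^3&z^2+z^4&z+z^5&z^6&1
\end{array}
\]}

The second one is the block of evaluation $(2,1)$ of $\AKS_{3,2}(0)$. Modules are labelled
by their color and their nonzero sign, and the denominator is $(1-z^2)(1-z^4)$.
{\small
\[
\begin{array}{c|ccccc}
 &112^+&112^-&121&211^+&211^-\\ \hline
112^+&1&z^2&z+z^3&z^4&z^2\\
112^-&z^2&1&z+z^3&z^2&z^4\\
121&z+z^3&z+z^3&(1+z^2)^2&z+z^3&z+z^3\\
211^+&z^4&z^2&z+z^3&1&z^2\\
211^-&z^2&z^4&z+z^3&z^2&1
\end{array}
\]}

\end{document}
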